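\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bm}{\boldsymbol{\mu}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Det}{\mathrm{det}}

\begin{document}

\title[Schur functions and majorization]{Products of Schur functions and multivariate majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_{\bl}$ be the product of the Schur functions of a $k$-tuple $\bl$ of partitions, and let $D$ be a doubly stochastic matrix such that $D\bl$ is again a tuple of partitions. The difference $s_{D\bl}-s_{\bl}$ is known to be Schur positive when $k=2$ and when all entries of $D$ are equal. We show that this majorization inequality is false for every $k\ge 3$. Between the identity and a permutation matrix, it holds if and only if the permutation has order at most two. Near each of the other segments it fails on an open set of matrices, by a factor exponential in the degree, although it always holds for supports and after taking a power.

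In particular, we give explicit partitions for which $s_{\alpha+\beta}s_{\beta+\gamma}s_{\gamma+\alpha}-s_{2\alpha}s_{2\beta}s_{2\gamma}$ is not Schur positive. The corresponding inclusion of tensor products fails for every classical Lie algebra of rank at least $273$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Schur log-concavity}

For symmetric functions $f$ and $g$, we write $f\le_s g$ if $g-f$ is a nonnegative combination of Schur functions. For characters of $\GL_n$, this order expresses inclusion of modules. Okounkov \cite{Ok97,Ok03} proposed that the map $\lambda\mapsto s_\lambda$ should behave like a log-concave function for this order.

The inequalities implied by ordinary concavity are well understood. One has $\sum_{i=1}^kF(x_i)\le\sum_{i=1}^kF(y_i)$ for all concave functions $F$ on $\mathbb{R}^n$ exactly when $y_i=\sum_jD_{ij}x_j$ for a doubly stochastic matrix $D$. This relation between the two tuples is called \textbf{multivariate majorization} (see \cite[Chapter 15]{MOA}).

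For a tuple $\bl=(\lambda^{(1)},\ldots,\lambda^{(k)})$ of partitions, we set
$$s_{\bl}=s_{\lambda^{(1)}}\cdots s_{\lambda^{(k)}}=\sum_\nu c(\bl;\nu)s_\nu,\qquad (D\bl)^{(i)}=\sum_jD_{ij}\lambda^{(j)}.$$
We call a rational doubly stochastic $k\times k$ matrix $D$ \emph{Schur positive} if
\begin{equation}\label{maj}
s_{\bl}\le_s s_{D\bl}
\end{equation}
for every $\bl$ such that $D\bl$ is integral. The full form of Schur log-concavity is thus the question of whether every such matrix is Schur positive.

\subsection{Previous works}

Okounkov also conjectured that Littlewood--Richardson coefficients are log-concave in their three arguments together. Chindris--Derksen--Weyman \cite{CDW} disproved that conjecture. The inequalities for products of Schur functions have fared better.

Lam--Postnikov--Pylyavskyy \cite{LPP} proved \eqref{maj} for the matrix with all entries $1/k$, which is the analogue of Jensen's inequality. For two factors they conjectured a statement containing \eqref{maj}. Dobrovolska--Pylyavskyy \cite{DP} proved that conjecture at the level of supports, and Speyer \cite{Sp} recently proved it in full. Le--Nguyen \cite{LN} extended Speyer's theorem to skew shapes. Related correlation inequalities for sums of products of two factors were obtained in \cite{CCPS,Conv}.

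For any number of factors and any simple Lie algebra, Chari--Fourier--Sagaki \cite{CFS} introduced a preorder on tuples of dominant weights for which $\bl\preceq D\bl$. They showed that the dimension of the tensor product increases along this preorder. When all weights are multiples of one minuscule weight, they showed that the tensor product itself increases. They conjectured the inclusion for arbitrary weights when $k=2$.

For $k\ge3$, a doubly stochastic matrix need not be a product of matrices that average two entries at a time (see \cite[Chapter 15]{MOA}). Thus these results leave \eqref{maj} undecided. We have not found it stated as a conjecture, and we know of no published answer.

\subsection{Main result}

We show that \eqref{maj} fails for every $k\ge3$. For $\sigma\in S_k$ and $0<t<1$, let $D_{\sigma,t}$ be the doubly stochastic matrix given by
$$(D_{\sigma,t}\bl)^{(i)}=(1-t)\lambda^{(i)}+t\lambda^{(\sigma(i))}.$$
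The first theorem decides the inequality for all these matrices.

\begin{theorem}[\textbf{Theorem \ref{thm:segment}}]
Let $\sigma\in S_k$, and let $0<t<1$ be rational. Then $D_{\sigma,t}$ is Schur positive if and only if $\sigma^2=1$.
\end{theorem}

The ``if'' part comes from Speyer's theorem. The ``only if'' part is a special case of the second theorem, which shows that the failure is large and is stable under perturbation of the matrix.

\begin{theorem}[\textbf{Theorem \ref{thm:open}}]\label{intro:open}
Let $\sigma\in S_k$ with $\sigma^2\neq1$, and let $0<t<1$. There exists $\epsilon>0$ with the following property. For every rational doubly stochastic matrix $D$ whose entries are within $\epsilon$ of those of $D_{\sigma,t}$, there are pairs $(\bl,\nu)$, with $D\bl$ integral and $|\nu|$ arbitrarily large, such that
$$c(\bl;\nu)\ge e^{\epsilon|\nu|}\,c(D\bl;\nu)>0.$$
\end{theorem}

Hence \eqref{maj} is not rescued by requiring $D$ to have positive entries or to be close to the identity. The ratio of the two coefficients is never more than exponential in $|\nu|$ (see Remark \ref{rem:sharp}).

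For three factors we also have an explicit example. Exponents denote repeated parts.

\begin{theorem}[\textbf{Theorem \ref{thm:example}}]\label{intro:example}
Let $\alpha=(4^{6r},3^r,2^r,1^r)$, $\beta=(4^{3r},3^r,2^r,1^r)$ and $\gamma=(2^r,1^{2r})$. The coefficient of $s_{(8^{13r})}$ in
$$s_{\alpha+\beta}\,s_{\beta+\gamma}\,s_{\gamma+\alpha}-s_{2\alpha}\,s_{2\beta}\,s_{2\gamma}$$
is $\binom{r+2}{2}^2-\binom{r+5}{5}$. For $r=21$ it equals $-1771$.
\end{theorem}

\begin{corollary}[\textbf{Corollary \ref{cor:classical}}]
Every classical simple Lie algebra of rank at least $273$ has dominant weights $\alpha,\beta,\gamma$ such that $V_{2\alpha}\otimes V_{2\beta}\otimes V_{2\gamma}$ does not embed in $V_{\alpha+\beta}\otimes V_{\beta+\gamma}\otimes V_{\gamma+\alpha}$.
\end{corollary}

Two weaker forms of \eqref{maj} hold for all $D$, by known theorems (see Proposition \ref{prop:weak}). Every Schur function occurring in $s_{\bl}$ occurs in $s_{D\bl}$, and $s_{\bl}^N\le_s s_{D\bl}^N$ whenever $ND$ is integral. So the failure cannot be seen from Horn's inequalities, from dimensions, or from values at positive real points.

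We do not determine the whole set of Schur positive matrices. We also make no claim about the two-factor conjecture of \cite{CFS}.

\subsection{Motivation and Strategy: stacking the columns}

Conjugation turns a sum of partitions into a union. After conjugation, the matrix $D$ therefore redistributes the entries of $k$ dominant weights of a larger group $\GL_M$. Twisting by powers of the determinant does not change a tensor product multiplicity, and it lets us \emph{stack} the weights, so that all entries of each weight lie above those of the next.

Let $\sigma$ be a cycle. In all but one of the redistributed weights, the entries that stay lie above the entries that arrive. In the remaining weight the order is reversed, and dualizing that factor restores it. The multiplicity is then computed in a Levi subgroup with two blocks, and it splits as a product. This is the simplest case of the factorization on faces of the Horn cone \cite{DW,KTT}. It lets us import the example of \cite{CDW} into a problem in which $\nu$ stays fixed.

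For Theorem \ref{intro:open} we replace the exact formula by estimates, and we do not use \cite{CDW}. With $l$ weights whose entries have size about $CM$, the largest multiplicity is about $C^{(l-2)M^2/2}$. In the Levi subgroup $\GL_{M_1}\times\GL_{M_2}$, the number $M^2$ drops to $M_1^2+M_2^2$. This is a loss precisely when $l\ge3$.

\subsection{Structure of the paper}

For a stacked tuple, a cycle $\sigma$ and $t=q/(p+q)$, the comparison takes the form
\begin{equation}\label{*}\tag{$*$}
c(\bl;\nu)=f(p+q),\qquad c(D_{\sigma,t}\bl;\nu)=f(p)f(q),
\end{equation}
where $f$ is a stretched tensor product multiplicity.
\begin{itemize}
\item \S\ref{sec:prelim} collects the known results and the dimension bounds that we use.
\item \S\ref{sec:weak} proves the two weaker forms of \eqref{maj}.
\item \S\ref{sec:stacked} establishes \eqref{*} and proves Theorem \ref{intro:example}.
\item \S\ref{sec:open} estimates both coefficients for nearby matrices and proves Theorem \ref{intro:open}.
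\item \S\ref{sec:cons} classifies the segments and treats the classical Lie algebras.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

\subsection{Partitions and modules}

Our conventions are those of \cite[Chapter I]{Mac}.

A dominant weight of $\GL_M=\GL_M(\mathbb{C})$ is a weakly decreasing vector $\xi\in\mathbb{Z}^M$. Let $V_\xi$ be the simple module with highest weight $\xi$. Its dual is $V_{\xi^*}$, where $\xi^*=(-\xi_M,\ldots,-\xi_1)$. We write $|\xi|=\sum_v\xi_v$, and we write $\Det^n$ for $V_{(n,\ldots,n)}$. For a finite-dimensional module $X$, we denote by $[X:V_\xi]$ the multiplicity of $V_\xi$ and by $X[\omega]$ the weight space of weight $\omega$.

Let $\cP_M$ be the set of dominant weights with nonnegative entries, identified with the partitions having at most $M$ parts. For $\theta\in\cP_m$ and $p\ge1$, let $\theta[p]\in\cP_{pm}$ be obtained by repeating each entry $p$ times. The conjugate of a partition $\lambda$ is denoted by $\lambda'$. We have
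\begin{equation}\label{eq:union}
(\lambda+\mu)'=\lambda'\cup\mu',\qquad \theta[p]'=p\,\theta',
\end{equation}
where $\cup$ is the union of multisets of parts. The map $s_\lambda\mapsto s_{\lambda'}$ is a ring automorphism. Therefore, if $\xi^{(i)}=(\lambda^{(i)})'$ and $\eta=\nu'$ all lie in $\cP_M$, then
\begin{equation}\label{eq:conj}
c(\bl;\nu)=[V_{\xi^{(1)}}\otimes\cdots\otimes V_{\xi^{(k)}}:V_\eta].
\end{equation}

\subsection{Known results}

The following is a special case of \cite[Corollary 1]{Sp}.

\begin{theorem}\label{thm:Sp}
Let $\lambda,\mu$ be partitions and $0\le t\le1$. If $(1-t)\lambda+t\mu$ is integral, then $s_\lambda s_\mu\le_s s_{(1-t)\lambda+t\mu}\,s_{t\lambda+(1-t)\mu}$.
\end{theorem}

The next statement is obtained by applying \cite[Theorem 13]{LPP} to the conjugate partitions.

\begin{theorem}\label{thm:LPP}
If $\kappa^{(1)},\ldots,\kappa^{(N)},\mu$ are partitions with $\sum_j\kappa^{(j)}=N\mu$, then $\prod_js_{\kappa^{(j)}}\le_s s_\mu^N$.
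\end{theorem}

\begin{theorem}[\cite{Ze,KT}]\label{thm:KT}
The set of triples $(\lambda,\mu,\nu)$ of partitions with $c(\lambda,\mu;\nu)>0$ is closed under addition. If it contains a positive integer multiple of a triple of partitions, then it contains that triple.
\end{theorem}

\begin{theorem}[\cite{CDW}]\label{thm:CDW}
Let $r\ge1$, $\mu=(3^r,2^r,1^r)$ and $\pi=(4^r,3^{2r},2^r)$. Then
$$c(\mu,\mu;\pi)=\binom{r+2}{2},\qquad c(2\mu,2\mu;2\pi)=\binom{r+5}{5}.$$
\end{theorem}

\subsection{Levi subalgebra}\label{sec:levi}

Let $\mathfrak g$ be a complex reductive Lie algebra and $\mathfrak l$ a standard Levi subalgebra. For a dominant weight $\xi$, let $V_\xi^0\subset V_\xi$ be the $\mathfrak l$-submodule generated by the highest weight vector. It is simple. It is the sum of the weight spaces whose weights differ from $\xi$ by an element of the root lattice of $\mathfrak l$. The next lemma is standard.

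\begin{lemma}\label{lem:levi}
Let $\xi^{(1)},\ldots,\xi^{(l)},\zeta$ be dominant weights such that $\sum_i\xi^{(i)}-\zeta$ lies in the root lattice of $\mathfrak l$. Then
$[\bigotimes_iV_{\xi^{(i)}}:V_\zeta]=[\bigotimes_iV^0_{\xi^{(i)}}:V^0_\zeta]$.
\end{lemma}

\begin{proof}
The two tensor products have the same $\zeta$-weight space. For weight reasons, it is killed by the root vector of each simple root outside $\mathfrak l$. So its highest weight vectors for $\mathfrak g$ and for $\mathfrak l$ coincide.
\end{proof}

For the Levi subgroup $\GL_{M_1}\times\GL_{M_2}$ of $\GL_M$, we put
$$d(\omega)=\omega_1+\cdots+\omega_{M_1}.$$
The root lattice of this subgroup is given by $|\omega|=d(\omega)=0$.

\subsection{Dimension bounds}

\begin{lemma}\label{lem:dim}
Let $M\ge1$ and $A>0$.
\begin{enumerate}
\item If $m\le M$ and $\xi$ is a dominant weight of $\GL_m$ with $\xi_1-\xi_m\le AM$, then $\dim V_\xi\le(A+1)^{m^2/2}e^{mM}$.
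\item If $\xi\in\cP_M$, then $\dim V_\xi\le2^{|\xi|+M^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Weyl's formula and the inequality $M^j/j!\le e^M$, we have
$$\dim V_\xi=\prod_{u<v}\frac{\xi_u-\xi_v+v-u}{v-u}\le(A+1)^{\binom m2}\prod_{j=1}^{m-1}\frac{M^j}{j!}\le(A+1)^{m^2/2}e^{mM}.$$

(2) By the Cauchy identity, $V_\xi$ embeds in $S^{|\xi|}(\mathbb{C}^M\otimes\mathbb{C}^M)$. This space has dimension $\binom{|\xi|+M^2-1}{|\xi|}$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $M=M_1+M_2$ with $M_1,M_2\ge1$. Let $\zeta^{(1)},\ldots,\zeta^{(b)},\xi,\zeta$ be dominant weights of $\GL_M$. Put $X=\bigotimes_{i=1}^bV_{\zeta^{(i)}}$ and $h=\sum_id(\zeta^{(i)})+d(\xi)-d(\zeta)$. Then
$$[X\otimes V_\xi:V_\zeta]\le2^{h+bM^2}\prod_{i=1}^b\dim V^0_{\zeta^{(i)}}.$$
\end{lemma}

\begin{proof}
The module $X\otimes V_\xi$ is a quotient of the tensor product of $X$ with the Verma module of highest weight $\xi$. The latter has a filtration by Verma modules, in which the highest weight $\zeta$ occurs $\dim X[\zeta-\xi]$ times. Hence
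$$[X\otimes V_\xi:V_\zeta]\le\dim X[\zeta-\xi].$$
The right side is zero if $h<0$, so we assume $h\ge0$.

Let $\mathfrak u$ be the span of the matrix units $E_{vu}$ with $u\le M_1<v$. It is an abelian subalgebra of dimension $M_1M_2$, and it lowers the value of $d$ by one. Since $V_{\zeta^{(i)}}=S(\mathfrak u)V^0_{\zeta^{(i)}}$, the space $X[\zeta-\xi]$ lies in the image of $S^h(\mathfrak u^{\oplus b})\otimes\bigotimes_iV^0_{\zeta^{(i)}}$. Finally, $\dim S^h(\mathfrak u^{\oplus b})\le2^{h+bM_1M_2}$.
\end{proof}

\section{Weak forms of the majorization inequality}\label{sec:weak}

\begin{proposition}\label{prop:weak}
Let $D$ be doubly stochastic, and let $N\ge1$ be an integer such that $ND$ is integral. Let $\bl$ and $\bm=D\bl$ be tuples of partitions. Then
\begin{enumerate}
\item (Inequality for powers) $s_{\bl}^N\le_s s_{\bm}^N$;
\item (Containment of supports) if $c(\bl;\nu)>0$, then $c(\bm;\nu)>0$.
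\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each $i$, Theorem \ref{thm:LPP} gives $\prod_js_{\lambda^{(j)}}^{ND_{ij}}\le_s s_{\mu^{(i)}}^N$. We multiply these inequalities and use $\sum_iD_{ij}=1$.

(2) Choose $n$ such that all $\lambda^{(i)}$ lie in $\cP_n$. Define $\tau(\bl),\kappa(\bl)\in\cP_{kn}$ by
$$\tau(\bl)_{(i-1)n+v}=\sum_{j>i}\lambda^{(j)}_1,\qquad \kappa(\bl)_{(i-1)n+v}=\lambda^{(i)}_v+\sum_{j>i}\lambda^{(j)}_1$$
for $1\le i\le k$ and $1\le v\le n$. The skew diagram $\kappa(\bl)/\tau(\bl)$ consists of the diagrams of the $\lambda^{(i)}$, placed in disjoint rows and columns. So its skew Schur function is $s_{\bl}$, and $c(\bl;\nu)=c(\tau(\bl),\nu;\kappa(\bl))$. The maps $\tau$ and $\kappa$ are linear. Hence both statements of Theorem \ref{thm:KT} hold for the set of pairs $(\bl,\nu)$ with $c(\bl;\nu)>0$.

By K\H{o}nig's theorem, $ND$ is a sum of $N$ permutation matrices $P$. Each of them satisfies $c(P\bl;\nu)=c(\bl;\nu)>0$. Adding the $N$ pairs gives $c(N\bm;N\nu)>0$, and so $c(\bm;\nu)>0$.
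\end{proof}

\begin{remark}\label{rem:sharp}
The number $c(\bl;\nu)$ is the multiplicity of a simple module $S^\nu$ of the symmetric group in the module induced from a simple module $W$ of a Young subgroup of index at most $k^{|\nu|}$. If it is nonzero, then $\dim W\le\dim S^\nu$ by Frobenius reciprocity, and so $c(\bl;\nu)\le k^{|\nu|}$. With Proposition \ref{prop:weak} (2), this gives $c(\bl;\nu)\le k^{|\nu|}c(D\bl;\nu)$ for all $\nu$.
\end{remark}

\section{Multiplicity for a stacked tuple}\label{sec:stacked}

\subsection{Product formula}

A tuple $\bt=(\theta^{(1)},\ldots,\theta^{(l)})$ in $\cP_m$ is called \emph{stacked} if
$$\theta^{(i)}_m\ge\theta^{(i+1)}_1\quad\text{for }1\le i<l.$$
Suppose that $\sum_i|\theta^{(i)}|=mn$ for an integer $n$. For $N\ge1$ we define
$$f(N)=[V_{\theta^{(1)}[N]}\otimes\cdots\otimes V_{\theta^{(l)}[N]}:\Det^n],$$
a multiplicity for the group $\GL_{Nm}$.

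\begin{proposition}\label{prop:product}
Let $l\ge2$, let $\bt$ be a stacked tuple as above, and let $p,q\ge1$. Let $\sigma$ be the cycle $1\mapsto2\mapsto\cdots\mapsto l\mapsto1$. Put
$$t=\frac q{p+q},\quad M=(p+q)m,\quad \lambda^{(i)}=(p+q)(\theta^{(i)})',\quad \nu=(M^n).$$
Then $c(\bl;\nu)=f(p+q)$ and $c(D_{\sigma,t}\bl;\nu)=f(p)f(q)$.
\end{proposition}

\begin{proof}
The first equality follows from \eqref{eq:union} and \eqref{eq:conj}.

Let $\xi^{(i)}\in\cP_M$ be the conjugate of $(D_{\sigma,t}\bl)^{(i)}$. By \eqref{eq:union}, $\xi^{(i)}=\theta^{(i)}[p]\cup\theta^{(\sigma(i))}[q]$. Since $\bt$ is stacked, these unions are the concatenations
$$\xi^{(i)}=(\theta^{(i)}[p],\,\theta^{(i+1)}[q])\quad(i<l),\qquad \xi^{(l)}=(\theta^{(1)}[q],\,\theta^{(l)}[p]).$$
By \eqref{eq:conj}, we have $c(D_{\sigma,t}\bl;\nu)=[\bigotimes_{i<l}V_{\xi^{(i)}}:V_\zeta]$, where
$$\zeta=(n,\ldots,n)+(\xi^{(l)})^*=(n,\ldots,n)+(\theta^{(l)}[p]^*,\,\theta^{(1)}[q]^*).$$
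Take $M_1=pm$ and $M_2=qm$ in \S\ref{sec:levi}. The first $pm$ entries of $\sum_{i<l}\xi^{(i)}-\zeta$ have sum $p(\sum_i|\theta^{(i)}|-mn)=0$. The last $qm$ entries have sum $q(\sum_i|\theta^{(i)}|-mn)=0$. By Lemma \ref{lem:levi}, the multiplicity equals
$$\Bigl[\bigotimes_{i<l}V_{\theta^{(i)}[p]}:V_{\theta^{(l)}[p]}^*\otimes\Det^n\Bigr]\cdot\Bigl[\bigotimes_{i>1}V_{\theta^{(i)}[q]}:V_{\theta^{(1)}[q]}^*\otimes\Det^n\Bigr].$$
The two factors are $f(p)$ and $f(q)$.
\end{proof}

\subsection{Example}

\begin{theorem}\label{thm:example}
Let $r\ge1$ and
$$\alpha=(4^{6r},3^r,2^r,1^r),\quad\beta=(4^{3r},3^r,2^r,1^r),\quad\gamma=(2^r,1^{2r}),\quad\nu=(8^{13r}).$$
Then
$$c(2\alpha,2\beta,2\gamma;\nu)=\binom{r+5}5,\qquad c(\alpha+\beta,\beta+\gamma,\gamma+\alpha;\nu)=\binom{r+2}2^2.$$
For $r=21$, these numbers are $65780$ and $64009$.
\end{theorem}

\begin{proof}
The conjugates of $\alpha,\beta,\gamma$ are
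$$\theta^{(1)}=r(9,8,7,6),\quad\theta^{(2)}=r(6,5,4,3),\quad\theta^{(3)}=r(3,1,0,0).$$
They form a stacked tuple in $\cP_4$ of total size $52r$, so $n=13r$. By Proposition \ref{prop:product} with $p=q=1$, the two coefficients are $f(2)$ and $f(1)^2$.

Put $\delta=r(3,2,1,0)$ and $\zeta=r(4,4,3,1)$. We remove $\Det^{6r}$ from the first factor, remove $\Det^{3r}$ from the second, and dualize the third. Since $(4r,4r,4r,4r)+(\theta^{(3)})^*=\zeta$, this gives
$$f(N)=[V_{\delta[N]}\otimes V_{\delta[N]}:V_{\zeta[N]}].$$
The conjugates of $\delta$ and $\zeta$ are the partitions $\mu$ and $\pi$ of Theorem \ref{thm:CDW}. By \eqref{eq:union} and \eqref{eq:conj}, $f(N)=c(N\mu,N\mu;N\pi)$. The values of $f(1)$ and $f(2)$ are then given by that theorem.
\end{proof}

\section{Failure on an open set of matrices}\label{sec:open}

\subsection{Setting}\label{sec:setting}

We fix $\sigma\in S_k$ with $\sigma^2\ne1$ and a real number $0<t<1$. Then $\sigma$ has a cycle of length $l\ge3$. After renumbering, we may assume that this cycle is $1\mapsto2\mapsto\cdots\mapsto l\mapsto1$. We choose a positive integer $C$ with
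\begin{equation}\label{eq:C}
t(1-t)\log C\ge k\log(3k)+3k,
\end{equation}
and we set
$$A=2kC,\qquad \epsilon=\frac1{k^2A}.$$
Note that $A+1\le3kC$.

Let $D$ be a rational doubly stochastic matrix with $|D_{ij}-(D_{\sigma,t})_{ij}|\le\epsilon$ for all $i,j$. We fix an integer $N\ge1$ such that $ND$ is integral. In this section $M$ tends to infinity through the multiples of $N$. The symbols $O$ and $o$ refer to this limit, with all the data above fixed.

\subsection{A large multiplicity}

We find a large coefficient by comparing dimensions. This is the usual way to bound the largest Littlewood--Richardson coefficient from below (see \cite{PPY}).

\begin{lemma}\label{lem:lower}
For each $M$ there are a stacked tuple $(\theta^{(1)},\ldots,\theta^{(l)})$ in $\cP_M$, a weight $\eta\in\cP_M$, and nonnegative integers $n,y=O(M)$ such that
\begin{enumerate}
\item each $\theta^{(i)}$ has entries at most $AM$ and is of the form $\theta[N]$ with $\theta\in\cP_{M/N}$;
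\item $\eta_1\le n$ and $|\eta|=\sum_i|\theta^{(i)}|=nM-y$;
\item the multiplicity of $V_\eta$ satisfies
$$\frac1{M^2}\log\Bigl[\bigotimes_{i=1}^lV_{\theta^{(i)}}:V_\eta\Bigr]\ge\frac{l-2}2\log C-\frac12\log(3k)-1-o(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=(M-1,\ldots,1,0)$ and $Y=V_{C\rho}^{\otimes(l-1)}$. By Weyl's formula, $\dim Y=(C+1)^{(l-1)\binom M2}$. The highest weight of any constituent of $Y$ has entries between $0$ and $(l-1)CM\le AM$. There are at most $(AM+1)^M$ such weights. By Lemma \ref{lem:dim} (1), each constituent has dimension at most $(3kC)^{M^2/2}e^{M^2}$. Hence some constituent $V_\chi$ satisfies
\begin{equation}\label{eq:pigeon}
\frac1{M^2}\log[Y:V_\chi]\ge\frac{l-1}2\log C-\frac12\log(3kC)-1-o(1).
\end{equation}

Write $\mathbf 1=(1,\ldots,1)$, and put
$$\kappa^{(i)}=C\rho+(2l-2-i)CM\,\mathbf 1\quad(i<l),\qquad \kappa^{(l)}=\chi^*+(l-1)CM\,\mathbf 1.$$
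This is a stacked tuple in $\cP_M$, with entries at most $(2l-2)CM\le AM$. Let $n$ be the sum of the $l$ coefficients of $\mathbf 1$ in these formulas. Then $n=O(M)$ and
$$\Bigl[\bigotimes_iV_{\kappa^{(i)}}:\Det^n\Bigr]=[Y:V_\chi].$$

Next we round down on consecutive blocks of length $N$, by setting $\theta^{(i)}_v=\kappa^{(i)}_{N\lceil v/N\rceil}$. The resulting tuple is stacked and satisfies (1). The loss on one block is at most $N$ times the difference between its first and last entries. Therefore
$$y:=\sum_i\bigl(|\kappa^{(i)}|-|\theta^{(i)}|\bigr)\le lNAM=O(M).$$

Let $E=\mathbb{C}^M$. The diagram of $\theta^{(i)}$ is contained in that of $\kappa^{(i)}$. By Pieri's rule, $\bigotimes_iV_{\kappa^{(i)}}$ embeds in $\bigl(\bigotimes_iV_{\theta^{(i)}}\bigr)\otimes E^{\otimes y}$. It follows that
$$[Y:V_\chi]\le\sum_{\eta\in\cP_M}\Bigl[\bigotimes_iV_{\theta^{(i)}}:V_\eta\Bigr]\cdot[E^{\otimes y}:V_{\eta^*}\otimes\Det^n].$$
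The second factors have sum at most $\dim E^{\otimes y}=M^y$. So there is an $\eta$ for which the second factor is nonzero and the first is at least $M^{-y}[Y:V_\chi]$. For this $\eta$, the weight $\eta^*+n\mathbf 1$ is a partition of $y$, which gives (2). Since $y\log M=o(M^2)$, statement (3) follows from \eqref{eq:pigeon}.
\end{proof}

We keep the data of Lemma \ref{lem:lower}, and we set $\theta^{(j)}=0$ for $l<j\le k$. Define
$$\lambda^{(j)}=(\theta^{(j)})'\quad(1\le j\le k),\qquad\nu=\eta'.$$
By \eqref{eq:conj}, the multiplicity in Lemma \ref{lem:lower} (3) is $c(\bl;\nu)$.

\subsection{Distance to the Levi subgroup}

Write $\theta^{(j)}=\vartheta^{(j)}[N]$ with $\vartheta^{(j)}\in\cP_{M/N}$. Then $(D\bl)^{(i)}=\sum_jND_{ij}(\vartheta^{(j)})'$ is integral. Let $\xi^{(i)}\in\cP_M$ be its conjugate. By \eqref{eq:union}, the $M$ entries of $\xi^{(i)}$ consist of $ND_{ij}$ copies of the entries of $\vartheta^{(j)}$, for $1\le j\le k$. In particular, for any function $\varphi$ we have
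\begin{equation}\label{eq:mix}
\sum_{v=1}^M\varphi(\xi^{(i)}_v)=\sum_{j=1}^kD_{ij}\sum_{v=1}^M\varphi(\theta^{(j)}_v).
\end{equation}

We use the Levi subgroup with $M_1=\lfloor(1-t)M\rfloor$ and $M_2=M-M_1$. We take $M$ so large that both numbers are positive. For a dominant weight $\xi$, the number $d(\xi)$ is the sum of its $M_1$ largest entries, and $-d(\xi^*)$ is the sum of its $M_1$ smallest entries. Put
$$h=d(\eta^*)+\sum_{i\ne l}d(\xi^{(i)})-d\bigl((\xi^{(l)})^*\bigr).$$

\begin{lemma}\label{lem:h}
We have $|\xi^{(i)}|\le M^2/k$ for $i>l$, and $h\le M^2+n+y$.
\end{lemma}

\begin{proof}
All entries of the $\theta^{(j)}$ lie between $0$ and $AM$. So $|\theta^{(j)}|\le AM^2$. Note also that $k\epsilon AM^2=M^2/k$.

(a) Let $i>l$. Then $D_{ij}\le\epsilon$ for $j\le l$, and $\theta^{(j)}=0$ for $j>l$. By \eqref{eq:mix},
$$d(\xi^{(i)})\le|\xi^{(i)}|\le M^2/k.$$

(b) Let $i<l$. Put $x=\theta^{(i)}_M$ and $\varphi(z)=\max(z-x,0)$. Then $\sum_v\varphi(\theta^{(i)}_v)=|\theta^{(i)}|-Mx$. Since the tuple is stacked, $\varphi$ vanishes on the entries of $\theta^{(i+1)}$. Replacing $D$ by $D_{\sigma,t}$ changes the right side of \eqref{eq:mix} by at most $k\epsilon AM^2$. Using $z\le x+\varphi(z)$, $x\ge0$ and $M_1\le(1-t)M$, we get
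\begin{align*}
d(\xi^{(i)})&\le M_1x+\sum_v\varphi(\xi^{(i)}_v)\\
&\le M_1x+(1-t)(|\theta^{(i)}|-Mx)+M^2/k\le(1-t)|\theta^{(i)}|+M^2/k.
\end{align*}

(c) Among the entries of $\xi^{(l)}$, those coming from $\vartheta^{(l)}$ number $D_{ll}M\ge M_1-\epsilon M$, and their sum is $D_{ll}|\theta^{(l)}|$. We can select $M_1$ entries of $\xi^{(l)}$ by using these and at most $\epsilon M$ others. Hence
$$-d\bigl((\xi^{(l)})^*\bigr)\le D_{ll}|\theta^{(l)}|+\epsilon AM^2\le(1-t)|\theta^{(l)}|+2\epsilon AM^2\le(1-t)|\theta^{(l)}|+M^2/k.$$

(d) By Lemma \ref{lem:lower} (2), the numbers $n-\eta_v$ are nonnegative and have sum $y$. So $d(\eta^*)\le-M_1n+y$.

Finally, $(1-t)\sum_i|\theta^{(i)}|\le(1-t)Mn\le(M_1+1)n$. Adding the $k$ inequalities of (a)--(c) to that of (d) gives $h\le M^2+n+y$.
\end{proof}

\subsection{Comparison of the coefficients}

\begin{theorem}\label{thm:open}
Let $\sigma,t,\epsilon$ be as in \S\ref{sec:setting}. For every rational doubly stochastic matrix $D$ whose entries are within $\epsilon$ of those of $D_{\sigma,t}$, there are pairs $(\bl,\nu)$, with $D\bl$ integral and $|\nu|$ arbitrarily large, such that
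$$c(\bl;\nu)\ge e^{\epsilon|\nu|}\,c(D\bl;\nu)>0.$$
In particular, $D$ is not Schur positive.
\end{theorem}

\begin{proof}
We take the pair $(\bl,\nu)$ constructed above. Then $c(\bl;\nu)>0$, and so $c(D\bl;\nu)>0$ by Proposition \ref{prop:weak} (2). By \eqref{eq:conj},
$$c(D\bl;\nu)=[X\otimes V_{\xi^{(l-1)}}:V_{(\xi^{(l)})^*}],\qquad X=V_{\eta^*}\otimes\bigotimes_{i\ne l-1,l}V_{\xi^{(i)}}.$$
The module $X$ has $k-1$ tensor factors. Lemma \ref{lem:depth} gives
\begin{equation}\label{eq:upper}
c(D\bl;\nu)\le2^{h+kM^2}\dim V^0_{\eta^*}\prod_{i>l}\dim V^0_{\xi^{(i)}}\prod_{i\le l-2}\dim V^0_{\xi^{(i)}}.
\end{equation}

We bound the factors in turn. By Lemma \ref{lem:h}, the first is at most $e^{(k+1+o(1))M^2}$.

For large $M$, the weights $\eta^*+n\mathbf 1$ and $\xi^{(i)}$ with $i>l$ are partitions of size at most $M^2$. Since $V^0\subset V$, Lemma \ref{lem:dim} (2) bounds each of the corresponding $k-l+1$ factors by $e^{2M^2}$.

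For $i\le l-2$, the entries of $\xi^{(i)}$ lie between $0$ and $AM$. Applying Lemma \ref{lem:dim} (1) to the two blocks, we get
$$\dim V^0_{\xi^{(i)}}\le(3kC)^{(M_1^2+M_2^2)/2}e^{M^2},\qquad\frac{M_1^2+M_2^2}{2M^2}=\frac12-t(1-t)+o(1).$$

Since $(k+1)+2(k-l+1)+(l-2)\le3k-2$, the inequality \eqref{eq:upper} becomes
$$\frac{\log c(D\bl;\nu)}{M^2}\le(l-2)\Bigl(\frac12-t(1-t)\Bigr)\log C+\frac{l-2}2\log(3k)+3k-2+o(1).$$
We subtract this from Lemma \ref{lem:lower} (3) and obtain
$$\frac1{M^2}\log\frac{c(\bl;\nu)}{c(D\bl;\nu)}\ge(l-2)t(1-t)\log C-\frac{l-1}2\log(3k)-3k+1-o(1).$$
By $3\le l\le k$ and \eqref{eq:C}, the right side exceeds $1$ for large $M$. Hence $c(\bl;\nu)\ge e^{M^2}c(D\bl;\nu)$.

We have $|\nu|=\sum_i|\theta^{(i)}|\le kAM^2$, so $\epsilon|\nu|\le M^2$. By Remark \ref{rem:sharp}, $e^{M^2}\le k^{|\nu|}$, so $|\nu|$ tends to infinity with $M$.
\end{proof}

\section{Schur positive segments and tensor products}\label{sec:cons}

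\subsection{Classification of segments}

\begin{theorem}\label{thm:segment}
Let $\sigma\in S_k$, and let $0<t<1$ be rational. Then $D_{\sigma,t}$ is Schur positive if and only if $\sigma^2=1$.
\end{theorem}

\begin{proof}
If $\sigma^2\ne1$, we apply Theorem \ref{thm:open} with $D=D_{\sigma,t}$.

Suppose that $\sigma^2=1$ and that $\bm=D_{\sigma,t}\bl$ is integral. If $\sigma(i)=i$, then $\mu^{(i)}=\lambda^{(i)}$. If $\sigma$ exchanges $i$ and $j$, then $s_{\lambda^{(i)}}s_{\lambda^{(j)}}\le_s s_{\mu^{(i)}}s_{\mu^{(j)}}$ by Theorem \ref{thm:Sp}. The product over the cycles of $\sigma$ gives $s_{\bl}\le_s s_{\bm}$.
\end{proof}

Permuting the rows of $D$ does not change $s_{D\bl}$. So Theorem \ref{thm:segment} decides Schur positivity on the segment between any two permutation matrices.

\subsection{Classical Lie algebras}

\begin{corollary}\label{cor:classical}
Let $\mathfrak g$ be a classical simple Lie algebra of rank at least $273$. There are dominant weights $\alpha,\beta,\gamma$ of $\mathfrak g$ such that $V_{2\alpha}\otimes V_{2\beta}\otimes V_{2\gamma}$ does not embed in $V_{\alpha+\beta}\otimes V_{\beta+\gamma}\otimes V_{\gamma+\alpha}$.
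\end{corollary}

\begin{proof}
The Dynkin diagram of $\mathfrak g$ has a subdiagram $J$ of type $A_{272}$. We regard the partitions $\alpha,\beta,\gamma$ of Theorem \ref{thm:example} with $r=21$ as dominant weights of $\mathfrak{sl}_{273}$. Since $\nu=(8^{273})$, the trivial $\mathfrak{sl}_{273}$-module occurs in the two tensor products with multiplicities $65780$ and $64009$. In particular, the weight $2(\alpha+\beta+\gamma)$ of $\mathfrak{sl}_{273}$ is a nonnegative integer combination of the simple roots in $J$. Let $\delta$ be the same combination of simple roots of $\mathfrak g$.

We extend $\alpha,\beta,\gamma$ to weights of $\mathfrak g$ that vanish on the simple coroots outside $J$. The weight $\zeta=2(\alpha+\beta+\gamma)-\delta$ vanishes on the simple coroots in $J$ and is nonnegative on the others. So it is dominant. By Lemma \ref{lem:levi}, $V_\zeta$ has multiplicity $65780$ in the first tensor product and $64009$ in the second.
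\end{proof}

\begin{thebibliography}{99}

\bibitem{CCPS} S.~H. Chan, H. Chen, I. Pak and D. Soskin, \emph{Correlation inequalities for Schur positivity}, arXiv:2606.06688.

\bibitem{CFS} V. Chari, G. Fourier and D. Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961.

\bibitem{CDW} C. Chindris, H. Derksen and J. Weyman, \emph{Counterexamples to Okounkov's log-concavity conjecture}, Compos. Math. \textbf{143} (2007), 1545--1557.

\bibitem{Conv} \emph{Convexity and Schur positivity}, preprint, arXiv:2612.49094.

\bibitem{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011), 1061--1131.

\bibitem{DP} G. Dobrovolska and P. Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra \textbf{316} (2007), 706--714.

\bibitem{KTT} R.~C. King, C. Tollu and F. Toumazet, \emph{Factorisation of Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A \textbf{116} (2009), 314--333.

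\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $\GL_n(\mathbb{C})$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622. Numbering as in arXiv:math/0502446.

\bibitem{LN} T. Le and S. Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MOA} A.~W. Marshall, I. Olkin and B.~C. Arnold, \emph{Inequalities: theory of majorization and its applications}, 2nd ed., Springer, 2011.

\bibitem{Ok97} A. Okounkov, \emph{Log-concavity of multiplicities with application to characters of $U(\infty)$}, Adv. Math. \textbf{127} (1997), 258--282.

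\bibitem{Ok03} A. Okounkov, \emph{Why would multiplicities be log-concave?}, in: The orbit method in geometry and physics, Progr. Math. \textbf{213}, Birkh\"auser, 2003, 329--347.

\bibitem{PPY} I. Pak, G. Panova and D. Yeliussizov, \emph{On the largest Kronecker and Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A \textbf{165} (2019), 44--77.

\bibitem{Sp} D.~E. Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\bibitem{Ze} A. Zelevinsky, \emph{Littlewood--Richardson semigroups}, in: New perspectives in algebraic combinatorics, Math. Sci. Res. Inst. Publ. \textbf{38}, Cambridge University Press, 1999, 337--345.

\end{thebibliography}

\end{document}
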